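# Capillary forces and the attainable acoustic response of patchy-saturated porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a porous frame saturated by two fluids in periodic patches of arbitrary shape, separated by a capillary membrane of stiffness $W$. For every $W>0$ we determine all dispersion curves $\tilde K(\omega)$ compatible with a given saturation and interface area, up to the unit of frequency and an arbitrarily small uniform error. They correspond to the positive superpositions of Debye terms whose total strength does not exceed an explicit value. This gives the best possible bound on attenuation. The corresponding statement is false for $W=0$, so capillarity does more than renormalize coefficients. We also obtain the exact static modulus, the exact low-frequency coefficient, and a high-frequency law uniform in $W$. The static modulus of Tserkovnyak and Johnson proves to be a sharp lower bound. Their low-frequency coefficient can be too small by any factor, and their interpolation formula can miss the entire dispersion.

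## I. Introduction

Within the Biot theory [1], a rock containing patches of two fluids is dispersive even at low frequency, because compression creates pressure differences which relax by viscous flow [2,3]. Johnson [4] described the resulting bulk modulus $\tilde K(\omega)$ by an interpolation formula that contains two geometrical parameters. A related theory was given by Pride, Berryman, and Harris [5].

Menisci pinned in the pores resist this flow. They act as a membrane of stiffness $W$ on the patch boundary [6]. Tserkovnyak and Johnson [7], hereafter TJ, added this membrane to Johnson's theory. They concluded that it renormalizes the two leading low-frequency coefficients and introduces no new geometrical parameters, and they tested this conclusion on slabs and concentric spheres. Later work treated layered and one-dimensional random media [8,9]. Semicircular bounds on the complex modulus are known for mixtures of a solid and a viscous fluid [10,11], but these involve neither the patch area nor $W$. To our knowledge, it has not been determined which functions $\tilde K(\omega)$ patchy saturation can produce.

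The present paper answers this question for $W>0$, up to the unit of frequency. It also corrects the low-frequency formulas of TJ, which impose the membrane condition only on average over the interface. That is sufficient for slabs and concentric spheres, but not in general.

Several of our tools are borrowed. Spectral representations, and their realization by special microstructures, come from the theory of composites [12,13]. So do variational principles for imperfect interfaces [14,15]. It is well known that narrow necks isolate slow diffusive modes (see Ref. [16] for a recent example) and that corrugation rescales a surface coefficient [17].

In Sec. II we reduce the Biot equations to a scalar problem. Section III treats the limiting frequency regimes, and Sec. IV gives examples. The main result and its consequences are in Sec. V, and Sec. VI concludes. Three technical arguments are placed in the Appendices.

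## II. Generalities

We retain the physical assumptions of TJ. The frame is uniform and isotropic, with bulk modulus $K_b$, shear modulus $N$, porosity $\phi$, and permeability $k$. Inertia is neglected, and the wavelength is much longer than the patches. Fields vary as $e^{-i\omega t}$, and we write $z=-i\omega$.

The pattern is periodic, with a cell of volume $V$. The cell consists of finitely many connected patches with Lipschitz boundaries, and patches that share a face hold different fluids. The saturations $S_1$ and $S_2=1-S_1$ are both positive. The interface $\Gamma$ has area $A=aV$, and its normal $\mathbf n$ points out of fluid 1.

We denote by $\chi$ the indicator function of fluid 1, and by $[g]=g^{(1)}-g^{(2)}$ the jump of $g$ across $\Gamma$. The volume average is $\langle g\rangle$, and $\langle g\rangle_\Gamma=V^{-1}\int_\Gamma g\,dA$, so that $\langle1\rangle_\Gamma=a$.

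Let $\mathbf u$ be the solid displacement, $\boldsymbol\epsilon$ its strain, and $e=\nabla\cdot\mathbf u$. Let $p$ be the pore pressure and $\mathbf w=\phi(\mathbf U-\mathbf u)$ the relative fluid displacement. The equations are

$$
\boldsymbol\tau=2N\boldsymbol\epsilon+\left\{(K_b-\tfrac23N)e-\alpha p\right\}\mathbf I,\qquad -\nabla\cdot\mathbf w=\alpha e+p/M, \tag{1}
$$

$$
\nabla\cdot\boldsymbol\tau=0,\qquad z\mathbf w=-m\nabla p \quad\text{in each patch}, \tag{2}
$$

$$
[p]=W\,\mathbf w\cdot\mathbf n\quad\text{on }\Gamma. \tag{3}
$$

Here $\alpha=1-K_b/K_s>0$ and $1/M=(\alpha-\phi)/K_s+\phi/K_f>0$, with $K_s$ and $K_f$ the grain and fluid moduli. The mobility is $m=k/\eta$, with $\eta$ the viscosity. The two values of $K_f$ are assumed to differ.

The quantities $\mathbf u$, $\boldsymbol\tau\cdot\mathbf n$, and $\mathbf w\cdot\mathbf n$ are continuous. A mean strain is imposed, and $\boldsymbol\epsilon$, $p$, and $\mathbf w$ are periodic.

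We define

$$
L=K_b+\tfrac43N,\qquad s=\frac1M+\frac{\alpha^2}{L},\qquad \frac1{H_j}=\frac1{L+\alpha^2M_j}=\frac1L-\frac{\alpha^2}{L^2s_j}. \tag{4}
$$

More generally, $H$ with any label means $K+\frac43N$ with the same label. The Biot-Gassmann-Hill modulus $K_\infty$ is given by $1/H_\infty=S_1/H_1+S_2/H_2$.

As in Hill's argument [18], the uniformity of the frame allows us to eliminate the solid. The equation $N\nabla^2\mathbf u+(K_b+N/3)\nabla e=\alpha\nabla p$ holds throughout the cell in the sense of distributions. Its divergence shows that $Le-\alpha p$ is harmonic. Being periodic, it is a constant:

$$
Le-\alpha p=c=\tilde H\langle e\rangle. \tag{5}
$$

The last equality follows by averaging, since the mean normal stress is $K_b\langle e\rangle-\alpha\langle p\rangle=\tilde K\langle e\rangle$. Conversely, any periodic $p$ is equilibrated by adding to the imposed displacement the gradient of a periodic potential with Laplacian $\alpha(p-\langle p\rangle)/L$. The mean deviatoric stress involves only $N$, so $\tilde H$ is the compressional-wave modulus in every direction.

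Equation (1) now gives $-\nabla\cdot\mathbf w=sp+\alpha c/L$. Put $\Delta=1/s_1-1/s_2$ and $\beta=\alpha\Delta/L$, and substitute

$$
p=-\frac{\alpha c}{L}\left(\frac1{s_2}+\Delta\,\theta\right),\qquad \mathbf w=-\beta c\,\mathbf v. \tag{6}
$$

Using $1/s=1/s_2+\Delta\chi$, we obtain the scalar problem

$$
z\mathbf v=-m\nabla\theta,\qquad \nabla\cdot\mathbf v=s(\chi-\theta),\qquad [\theta]=W\mathbf v\cdot\mathbf n. \tag{7}
$$

Let $J(\mathbf v)=\langle\chi\nabla\cdot\mathbf v\rangle=\langle\mathbf v\cdot\mathbf n\rangle_\Gamma$ be the flux through the interface. Let $Y(z)$ be its value for the solution of Eq. (7). Since $\langle\nabla\cdot\mathbf v\rangle=0$, we have $\langle\chi-\theta\rangle=\Delta Y$. Hence $\langle p\rangle=-(\alpha c/L)(\langle1/s\rangle-\Delta^2Y)$, and Eqs. (4) and (5) give

$$
\frac1{\tilde K(\omega)+\frac43N}=\frac1{H_\infty}+\beta^2Y(-i\omega). \tag{8}
$$

All dependence on the shapes of the patches is contained in $Y$.

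For real $z>0$, introduce

$$
\mathcal E(\theta)=\left\langle s(\chi-\theta)^2+z^{-1}m|\nabla\theta|^2\right\rangle+W^{-1}\left\langle[\theta]^2\right\rangle_\Gamma, \tag{9}
$$

$$
\mathcal D(\mathbf v)=\left\langle s^{-1}(\nabla\cdot\mathbf v)^2+zm^{-1}|\mathbf v|^2\right\rangle+W\left\langle(\mathbf v\cdot\mathbf n)^2\right\rangle_\Gamma. \tag{10}
$$

Trial fields are real and periodic, gradients are taken within patches, and $\mathbf v\cdot\mathbf n$ is continuous. When $W=0$, $\theta$ must be continuous and the surface terms are omitted. For any pair of trial fields, Gauss' theorem gives

$$
J(\mathbf v)=\langle(\chi-\theta)\nabla\cdot\mathbf v\rangle-\langle\mathbf v\cdot\nabla\theta\rangle+\langle[\theta]\,\mathbf v\cdot\mathbf n\rangle_\Gamma. \tag{11}
$$

The Schwarz inequality then yields $J^2\le\mathcal E\mathcal D$. For the solution of Eq. (7), $J=\mathcal E=\mathcal D=Y$. Therefore

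$$
Y(z)=\min_\theta\mathcal E(\theta),\qquad \frac1{Y(z)}=\min_{J(\mathbf v)=1}\mathcal D(\mathbf v). \tag{12}
$$

Appendix A shows that Eq. (7) is uniquely solvable for $z\notin(-\infty,0]$, and that

$$
Y(z)=\sum_n\frac{\mu_n}{1+z\tau_n},\qquad \mu_n\ge0,\quad\tau_n>0. \tag{13}
$$

## III. High and low frequency limits

### A. Static regime

Let $W>0$. By Appendix A, $Y(0)$ is the minimum of $\mathcal E$ over functions that are constant in each patch. Let patch $i$ have volume $V_i$, and let $A_{ik}$ be the area it shares with patch $k$. The minimizer $\theta^0$ solves the finite linear system

$$
s_iV_i(\chi_i-\theta^0_i)=\frac1W\sum_kA_{ik}(\theta^0_i-\theta^0_k), \tag{14}
$$

and $Y(0)=\langle s\chi(1-\theta^0)\rangle$. With Eq. (8), this gives the exact static modulus $K_0$.

TJ assign a single pressure to each fluid and impose Eq. (3) after integration over $\Gamma$. This amounts to minimizing

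$$
s_1S_1(1-\theta_1)^2+\frac aW(\theta_1-\theta_2)^2+s_2S_2\theta_2^2
$$

over two numbers $\theta_1,\theta_2$. We use the series rule

$$
\min_{\sum g_k=1}\ \sum_k\frac{g_k^2}{\rho_k}=\frac1{\sum_k\rho_k}, \tag{15}
$$

which gives the minimum

$$
Y_*=\frac1{B+W/a},\qquad B=\frac1{s_1S_1}+\frac1{s_2S_2}. \tag{16}
$$

Let $K_*$ be the corresponding modulus, $1/H_*=1/H_\infty+\beta^2Y_*$. This is the static modulus of TJ, here in closed form. At $W=0$ it is the Biot-Gassmann-Wood modulus. Restricting a minimization cannot lower the minimum, so

$$
Y(0)\le Y_*,\qquad K_0\ge K_*. \tag{17}
$$

Equality holds precisely when the two-valued minimizer solves Eq. (14). For that function, the left side is $V_i$ times a nonzero number depending only on the fluid. The right side is the patch area $A_i$ times another such number. Thus, for $W>0$, *$K_0=K_*$ if and only if all patches of the same fluid have the same ratio $A_i/V_i$.* This is true, in particular, if each fluid forms a single patch.

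### B. Low-frequency limit

Write $\tilde K=K_0\{1+zT+O(z^2)\}$ and $\theta=\theta^0+z\theta^1+\cdots$. The static displacement $\mathbf v^0=-m\nabla\theta^1$ solves a separate Neumann problem in each patch:

$$
\nabla\cdot\mathbf v^0=s(\chi-\theta^0),\qquad \mathbf v^0\cdot\mathbf n=[\theta^0]/W. \tag{18}
$$

Equation (14) is the solvability condition for these problems. Appendix A gives $-Y'(0)=\langle|\mathbf v^0|^2/m\rangle$, so Eq. (8) implies

$$
T=\frac{\beta^2H_0^2}{K_0}\left\langle\frac{|\mathbf v^0|^2}{m}\right\rangle. \tag{19}
$$

TJ use the same dissipation integral with a different field. Their field $\mathbf v^c=-m\nabla\Phi$ has the prescribed divergence, with both $\Phi$ and $\mathbf v^c\cdot\mathbf n$ continuous. This is correct for $W=0$. For $W>0$, however, the normal displacement is fixed at every point by Eq. (18), and $\theta^1$ is free to jump.

Suppose that $K_0=K_*$, so that the two fields have the same divergence. Their difference is then solenoidal in the whole cell, and hence orthogonal to $\nabla\Phi$. It follows that

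$$
T=T_{\rm TJ}+\frac{\beta^2H_0^2}{K_0}\left\langle\frac{|\mathbf v^0-\mathbf v^c|^2}{m}\right\rangle. \tag{20}
$$

Thus $T\ge T_{\rm TJ}$, with equality if and only if $\mathbf v^c\cdot\mathbf n$ is constant on $\Gamma$.

This condition is very restrictive. For a liquid patch surrounded by a gas of negligible viscosity, it requires the solution of $\nabla^2\Phi=-1$ with zero boundary values to have a constant normal derivative. By Serrin's theorem [19], the only bounded, connected, smooth patch with this property is a ball.

### C. High-frequency limit

When $J(\mathbf v)=1$, we have $\langle(\mathbf v\cdot\mathbf n)^2\rangle_\Gamma=1/a+\langle(\mathbf v\cdot\mathbf n-1/a)^2\rangle_\Gamma$. Define $Z_W$ by $1/Y=W/a+Z_W$. For $z>0$, Eq. (12) becomes

$$
Z_W(z)=\min_{J(\mathbf v)=1}\left\{\left\langle\frac{(\nabla\cdot\mathbf v)^2}{s}+\frac{z|\mathbf v|^2}{m}\right\rangle+W\left\langle\left(\mathbf v\cdot\mathbf n-\frac1a\right)^2\right\rangle_\Gamma\right\}. \tag{21}
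$$

Consequently

$$
Z_0(z)\le Z_W(z)\le Z_\infty(z). \tag{22}
$$

Here $1/Z_0$ is the value of $Y$ without capillarity, and $Z_\infty$ is the minimum under the constraint $\mathbf v\cdot\mathbf n=1/a$. Neither bound depends on $W$.

Assume, in this subsection only, that $\Gamma$ is of class $C^2$. Let $d$ be the signed distance from $\Gamma$, positive in fluid 2. Let $\psi(d)$ be a fixed smooth cutoff that equals 1 near $d=0$. Put

$$
\kappa_j=\sqrt{zs_j/m_j},\qquad \gamma=(s_1m_1)^{-1/2}+(s_2m_2)^{-1/2}.
$$

Near $\Gamma$ the volume element is $\{1+O(d)\}\,dA\,\mathrm dd$, and $\nabla^2d$ is bounded. The trial field $\mathbf v=a^{-1}\psi e^{-\kappa_j|d|}\nabla d$ therefore gives

$$
Z_\infty\le a^{-1}\gamma\sqrt z\,\{1+O(z^{-1/2})\}.
$$

For the opposite bound, take $\chi-\theta=g_1\psi e^{-\kappa_1|d|}$ in fluid 1 and $\theta=g_2\psi e^{-\kappa_2d}$ in fluid 2, with $g_1+g_2=1$. This $\theta$ is continuous, and $\mathcal E=a\sum_jg_j^2(s_j/\kappa_j)\{1+O(z^{-1/2})\}$. Equation (15) then gives the same asymptote as a lower bound on $Z_0$.

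To pass to real frequencies, observe from Eq. (13) that $Z_W$ maps the cut plane $\mathbb C\setminus(-\infty,0]$ into itself. The functions $z\mapsto aZ_W(\omega z)/(\gamma\sqrt\omega)$ thus form a normal family. Along any sequence with $\omega\to\infty$, and with $W$ varying arbitrarily, they converge to $\sqrt z$ on the positive axis. By Vitali's theorem they also converge at $z=-i$. Hence

$$
Y(-i\omega)=\frac{a}{W+\gamma\sqrt{-i\omega}\,\{1+o(1)\}},\qquad\omega\to\infty, \tag{23}
$$

where the $o(1)$ is uniform in $W\ge0$.

For $\gamma\sqrt\omega\gg W$ we recover $\tilde K\simeq K_\infty(1-Gz^{-1/2})$, with Johnson's coefficient $G=\beta^2H_\infty^2a/(\gamma K_\infty)$. TJ have to assume that $W$ is small enough for this regime to be reached. Equation (23) needs no such assumption.

## IV. Examples

For a periodic pair of slabs, symmetry makes $\mathbf v\cdot\mathbf n$ the same on both faces. Then $Z_W=Z_0$, and the formulas of TJ are exact. If alternate layers of fluid 1 are given different thicknesses, Sec. III A shows that $K_0>K_*$.

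A three-dimensional checkerboard of boxes with sides $\ell_1,\ell_2,\ell_3$ shows the effect of shape. Every patch has the same volume-to-surface ratio $h=(2\sum_i\ell_i^{-1})^{-1}$, so $K_0=K_*$ and $\nabla\cdot\mathbf v^0=\pm2Y_*$. With coordinates measured from the center of a box, the solution of Eq. (18) is

$$
\mathbf v^0=\pm2Y_*h\left(\frac{2x_1}{\ell_1},\frac{2x_2}{\ell_2},\frac{2x_3}{\ell_3}\right).
$$

Its mean square over the box is $4Y_*^2h^2$.

By reflection symmetry, the field of TJ is $\mathbf v^c=\mp2Y_*\nabla\tilde\Phi$, where $\nabla^2\tilde\Phi=-1$ in the box and $\tilde\Phi=0$ on its faces. Its mean square is $4Y_*^2l^2$, where $l^2$ is the mean of $\tilde\Phi$, the squared Poisson size of Ref. [7]. The maximum principle gives $\tilde\Phi\le\ell_3^2/8-x_3^2/2$, and hence $l^2\le\ell_3^2/12$. For any pair of fluids and every $W>0$,

$$
\frac{T}{T_{\rm TJ}}=\frac{h^2}{l^2}\ge\frac{3}{(1+\ell_3/\ell_1+\ell_3/\ell_2)^2}. \tag{24}
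$$

Boxes of proportions $10:10:1$ already give a factor greater than 2. Since $T_{\rm TJ}$ is continuous in $W$ and exact at $W=0$, the true $T$ is discontinuous there. The limits $W\to0$ and $\omega\to0$ do not commute for this coefficient.

## V. Attainable forms of $\tilde K(\omega)$

Equations (13) and (17) restrict the response of every pattern. Our main result is that they are the only restrictions on the shape of the dispersion curve.

*Fix the frame, the two fluids, $W>0$, $0<S_1<1$, and $a>0$. For every pattern with these data,*

$$
Y(z)=\int_0^\infty\frac{d\mu(\tau)}{1+z\tau},\qquad \mu\ge0,\qquad\int_0^\infty d\mu\le Y_*. \tag{25}
$$

*Conversely, let $\mu$ be any such measure on $(0,\infty)$, and let $\varepsilon>0$. There are a number $t>0$ and a pattern, with exactly this saturation and interface area, for which*

$$
\left|Y(-i\omega/t)-\int_0^\infty\frac{d\mu(\tau)}{1-i\omega\tau}\right|<\varepsilon\quad\text{for all real }\omega. \tag{26}
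$$

The converse is proved in Appendix B. Since $\operatorname{Re}Y\ge0$, Eq. (8) converts it into a uniform approximation of $\tilde K$. The factor $t$ is equivalent to a change of permeability, because $Y$ depends on $z$ and $k$ only through $z/k$.

There are four consequences and qualifications.

**(1) The optimal attenuation bound.** For $\omega>0$, the point $1/(1-i\omega\tau)$ lies on the upper semicircle with diameter $[0,1]$. By convexity, $Y(-i\omega)$ lies in the half-disk with diameter $[0,Y_*]$. Equation (8) is a real fractional linear map, and it carries this region to the lower half-disk with diameter $[K_*,K_\infty]$. Drawing the tangent from the origin gives

$$
\frac1{Q_K}=-\frac{\operatorname{Im}\tilde K}{\operatorname{Re}\tilde K}\le\frac{K_\infty-K_*}{2\sqrt{K_\infty K_*}}. \tag{27}
$$

The same bound holds for compressional waves with $H$ in place of $K$. Taking $\mu$ concentrated at one point in Eq. (26) shows that every point of the half-disk is approached. Thus Eq. (27) is the best possible bound on peak attenuation for given materials, $S_1$, $a$, and $W>0$.

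**(2) The errors of the earlier theory.** Take $\mu$ to be a single point mass of weight $Y_*$. The patterns of Appendix B then have one patch of each fluid, so $K_0=K_*$. They have period $R=1/\delta$ and time factor $t=R^2\delta^{-3}$, with $\delta\to0$.

The Poincaré inequality on the periodic cell gives $T_{\rm TJ}=O(R^2)$. On the other hand, convexity gives $-Y'(0)\ge t\{Y(0)-Y(1/t)\}$, and the expression in braces has a positive limit. Hence $T/T_{\rm TJ}\to\infty$.

The interpolation formula of Refs. [4,7] is

$$
K_{\rm int}=K_\infty-\frac{K_\infty-K_0}{1-\zeta+\sqrt{\zeta^2-i\omega\tau_G}},\qquad \tau_G=\left(\frac{K_\infty-K_0}{K_\infty G}\right)^2, \tag{28}
$$

where $\zeta>0$ is fixed by $T$. For every $\zeta>0$, $|\sqrt{\zeta^2-i\omega\tau_G}-\zeta|\le\sqrt{\omega\tau_G}$.

In our patterns $\tau_G$ is independent of $\delta$, since $K_0$ and $a$ are fixed. Choose frequencies with $\omega\to0$ and $\omega t\to\infty$. Then $K_{\rm int}\to K_*$, whereas $\tilde K\to K_\infty$ by Eq. (26). The error approaches the entire dispersion, even if the exact $T$ is used.

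**(3) The factor $t$ is necessary.** Let $s_\pm$ and $m_\pm$ be the larger and smaller values of $s$ and $m$. Appendix C shows that every pattern obeys

$$
Y(z)\le\frac{a}{W+2\sqrt{z/(s_+m_+)}},\qquad z>0. \tag{29}
$$

Setting $z=1/\tau$ excludes, for example, a Debye term of strength $Y_*$ with $\tau<Y_*^2/(a^2s_+m_+)$. The time scale therefore cannot be prescribed freely along with $a$ and $k$.

**(4) The condition $W>0$ is necessary.** Put $\nu=\min(s_-/s_+,\,m_-/m_+)$. Appendix C also shows that, for $W=0$, every pattern obeys

$$
Y(n^2z)\ge\frac\nu n\,Y(z),\qquad z>0,\quad n=1,2,\dots \tag{30}
$$

This inequality is preserved by rescaling the frequency and by taking limits. Every nonzero finite sum of Debye terms violates it for large $n$. No such sum can therefore be approached without capillarity.

It follows that, for $W=0$, the supremum of $1/Q_K$ over patterns and frequencies lies strictly below the right side of Eq. (27). Suppose otherwise, and rescale each pattern of a maximizing sequence so that $\omega=1$. Then $Y(-i)$ tends to an interior point of the semicircular arc.

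Here $Y(0)=Y_*=1/B$ for every pattern, so the measures $\mu/Y_*$ are probability measures. Take a weak limit on $[0,\infty]$. Strict convexity of the arc forces it to be a point mass at a finite, nonzero $\tau$. This contradicts Eq. (30).

## VI. Conclusions

We have characterized the dispersion curves of a patchy-saturated medium with capillarity. Up to the unit of frequency and uniform limits, they are exactly those given by Eqs. (8) and (25). The saturation, the interface area, and the stiffness enter only through the maximum strength $Y_*$, and Eq. (27) is the optimal attenuation bound. For arbitrary patch shapes, Eqs. (14) and (19) replace the static and low-frequency formulas of TJ. For smooth patches, Eq. (23) extends their high-frequency formula to any stiffness.

These results concern the continuum model, Eqs. (1)–(3). The extremal patterns are finely corrugated, and we do not suggest that they are typical of rocks. They show that no stronger conclusion follows from this model and these parameters. We have not determined the attainable set for a prescribed time scale, nor the best attenuation bound for $W=0$.

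## Appendix A: Analytic structure of $\tilde K(\omega)$

For $W>0$, let $\mathcal H$ be the space of periodic functions that belong to the Sobolev space $H^1$ in each patch. Define

$$
b(\theta,g)=\langle s\theta g\rangle+W^{-1}\langle[\theta][g]\rangle_\Gamma,\qquad q(\theta,g)=\langle m\nabla\theta\cdot\nabla g\rangle.
$$

The weak form of Eq. (7) is

$$
b(\theta,g)+z^{-1}q(\theta,g)=\langle s\chi g\rangle\quad\text{for all }g\in\mathcal H. \tag{A1}
$$

Give $L^2(\text{cell})\oplus L^2(\Gamma)$ the weights $s/V$ and $1/(WV)$. The map $g\mapsto(g,[g])$ from $\mathcal H$ into this space is injective. It is compact by the Rellich and trace theorems.

Its range is also dense. Functions vanishing near $\Gamma$ approximate any element of the first summand, and smooth functions multiplied by $\chi$ have jumps dense in the second.

The spectral theorem therefore provides an orthonormal basis $(\theta_n,[\theta_n])$ with

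$$
q(\theta_n,g)=\lambda_nb(\theta_n,g),\qquad0\le\lambda_n\to\infty.
$$

The modes with $\lambda_n=0$ span the functions that are constant in each patch. For $W=0$, omit the second summand and use functions in $H^1$ of the whole periodic cell. The zero modes are then the constants.

Let $X_n=\langle s\chi\theta_n\rangle$ be the coordinates of the vector $(\chi,0)$. Equation (A1) and Parseval's identity give

$$
\theta=\sum_n\frac{zX_n}{z+\lambda_n}\theta_n,\qquad Y=\langle s\chi(\chi-\theta)\rangle=\sum_{\lambda_n>0}\frac{X_n^2}{1+z/\lambda_n}. \tag{A2}
$$

This is Eq. (13). It also shows that $Y(0)$ is the squared distance from $(\chi,0)$ to the zero modes, as used in Sec. III A.

The positive eigenvalues are bounded away from zero, so we may expand Eq. (A2) about $z=0$. We find $\theta^1=\sum_{\lambda_n>0}X_n\theta_n/\lambda_n$, and

$$
-Y'(0)=\sum_{\lambda_n>0}X_n^2/\lambda_n=q(\theta^1,\theta^1).
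$$

Finally, Eq. (A1) at order $z^0$ reads $q(\theta^1,g)=\langle s\chi g\rangle-b(\theta^0,g)$. This is the weak form of Eq. (18).

## Appendix B: Realization of an arbitrary spectrum

We work in fixed units and treat all quantities as pure numbers.

**Reduction to finite sums.** For real $\omega$, the kernel $1/(1-i\omega\tau)$ has modulus at most 1. Its derivative with respect to $\ln\tau$ has modulus at most $1/2$. Thus $\mu$ may be replaced, with an arbitrarily small error uniform in $\omega$, by positive masses $\mu_1,\dots,\mu_n$ at points $\tau_1,\dots,\tau_n$, with $0<\sum\mu_i\le Y_*$.

The function $f/(B+Wf/a)$ increases from 0 to $Y_*$ as $f$ goes from 0 to 1. Choose $f\in(0,1]$ so that its value is $\sum\mu_i$, and put

$$
C=B+Wf/a,\qquad c_i=C\mu_i\quad(1\le i\le n),\qquad c_0=1-f. \tag{B1}
$$

Then $\sum_{i\ge1}c_i=f$.

**The pattern.** Let $\delta$ be small. Take a cubic cell of side $R=1/\delta$, and set $t=R^2\delta^{-3}$. The pattern is independent of $x_3$. We describe it in the unit square with coordinates $(x,y)=(x_1,x_2)/R$.

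Divide the square into horizontal bands of heights $c_0,\dots,c_n$, omitting band 0 if $c_0=0$. In each band, the lower fraction $S_1$ holds fluid 1 and the remainder holds fluid 2. The boundaries between bands are thus parts of $\Gamma$.

In each band $i\ge1$, add a finger of fluid 1 that rises from the flat interface into fluid 2. It occupies $0<x<b_i$ and has height $\delta$, where

$$
b_i=\frac{\mu_i}{m_1\tau_i}\,\delta^4. \tag{B2}
$$

Lower the flat interface, together with the finger, by $b_i\delta$. This restores the saturation exactly. Call the new level of the flat interface $y_i$.

Let $\Lambda_0=O(1)$ be the total length of the interface other than the fingertips. Replace tip $i$ by a triangular wave of length

$$
\Lambda_i=(aR-\Lambda_0)\,c_i/f. \tag{B3}
$$

The wave has slopes of constant magnitude and a whole number of periods. It begins and ends at its mean height $y_i+\delta$. Use enough periods that it stays at a distance less than $\delta^4$ from this height.

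The volumes are unchanged, and all patches are Lipschitz. The total interface length is $aR$, so $A/V=a$ exactly.

By uniqueness, the solution is independent of $x_3$. For fixed $z>0$, $Y(z/t)$ is therefore the minimum of

$$
\mathcal E_\delta=\int s(\chi-\theta)^2\,dx\,dy+\frac1{z\delta^3}\int m|\nabla\theta|^2\,dx\,dy+\frac1{WR}\int_\Gamma[\theta]^2\,dl. \tag{B4}
$$

For band $i\ge1$, define

$$
\rho_1=\frac1{s_1S_1c_i},\qquad\rho_2=\frac{z\tau_i}{\mu_i},\qquad\rho_3=\frac{Wf}{ac_i},\qquad\rho_4=\frac1{s_2S_2c_i}.
$$

These correspond to the lower reservoir, the finger, the membrane on the tip, and the upper reservoir. By Eq. (B1),

$$
\rho_1+\rho_2+\rho_3+\rho_4=\frac{1+z\tau_i}{\mu_i}. \tag{B5}
$$

**Upper bound.** Put $\theta=\chi$ in band 0. In band $i$, choose numbers $g_1,\dots,g_4$ with sum 1, and define $\theta$ as follows.

- Below $y_i$, let $\theta=1-g_1$.
- In the finger, let $\theta$ fall linearly by $g_2$ between $y_i$ and $y_i+\delta-\delta^4$, and remain constant above that level.
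- In fluid 2, let $\theta=g_4$.

The jump on the tip is then $g_3$. The fingers have vanishing volume, and the interface outside the tips contributes $O(1/R)$. Band $i$ thus contributes $\sum_kg_k^2/\rho_k+o(1)$ to $\mathcal E_\delta$. Equations (15) and (B5) give

$$
\limsup_{\delta\to0}Y(z/t)\le\sum_i\frac{\mu_i}{1+z\tau_i}. \tag{B6}
$$

Taking $g_2=0$ makes $\theta$ constant in each patch. The same calculation then gives

$$
\limsup_{\delta\to0}Y(0)\le\sum_i\mu_i. \tag{B7}
$$

**Lower bound.** Let $\theta$ be arbitrary. In band $i$, let $Q_1$ be the rectangle below $y_i$ and $Q_2$ the rectangle above $y_i+\delta+\delta^4$. Denote the means of $\theta$ over them by $\bar\theta_1$ and $\bar\theta_2$.

Let $u_1,u_2,u_3,u_4$ be the means of $\theta$ over $0<x<b_i$ on, respectively, the base of the finger, the underside of the tip, the upper side of the tip, and the lower edge of $Q_2$. The seven differences

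$$
1-\bar\theta_1,\quad\bar\theta_1-u_1,\quad u_1-u_2,\quad u_2-u_3,\quad u_3-u_4,\quad u_4-\bar\theta_2,\quad\bar\theta_2
$$

add up to 1. We bound the square of each by $r_k\mathcal E_k$, where the $\mathcal E_k$ are seven distinct parts of Eq. (B4).

*(a) The reservoirs.* The Schwarz inequality gives

$$
(1-\bar\theta_1)^2\le|Q_1|^{-1}\int_{Q_1}(1-\theta)^2,\qquad\bar\theta_2^2\le|Q_2|^{-1}\int_{Q_2}\theta^2.
$$

Relative to the first term of Eq. (B4), the coefficients $r_k$ tend to $\rho_1$ and $\rho_4$.

*(b) The finger.* Its area is $b_i\delta$, and $u_2-u_1=b_i^{-1}\int_{\rm finger}\partial_y\theta$. Hence

$$
(u_1-u_2)^2\le(\delta/b_i)\int_{\rm finger}|\nabla\theta|^2.
$$

Relative to the second term of Eq. (B4), the coefficient is $z\delta^4/(m_1b_i)=\rho_2$.

*(c) The tip.* Arc length on the tip is proportional to $dx$, so

$$
(u_2-u_3)^2\le\Lambda_i^{-1}\int_{\rm tip}[\theta]^2\,dl.
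$$

The coefficient is $WR/\Lambda_i\to\rho_3$.

*(d) The cap.* The region between the tip and $Q_2$ has area $b_i\delta^4$. The argument of (b) bounds $(u_3-u_4)^2$ with coefficient $z\delta^7/(m_2b_i)=O(\delta^3)$.

*(e) The two junctions.* In two dimensions, the trace and Poincaré inequalities give

$$
\|\theta-\bar\theta_j\|_{L^4(\partial Q_j)}\le C'\|\nabla\theta\|_{L^2(Q_j)}.
$$

The constant $C'$ is independent of $\delta$, since the rectangles have nondegenerate limits. Hölder's inequality on a segment of length $b_i$ gives

$$
(\bar\theta_1-u_1)^2\le C'^2b_i^{-1/2}\int_{Q_1}|\nabla\theta|^2,
$$

and likewise for $u_4-\bar\theta_2$ on $Q_2$. Both coefficients are $O(\delta^3b_i^{-1/2})=O(\delta)$.

Combining the seven estimates,

$$
1\le\sum_k\sqrt{r_k\mathcal E_k}\le\Big(\sum_kr_k\Big)^{1/2}\Big(\sum_k\mathcal E_k\Big)^{1/2}.
$$

By Eq. (B5), band $i$ contributes at least $\mu_i/(1+z\tau_i)-o(1)$, uniformly in $\theta$. Together with Eq. (B6), this proves

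$$
Y(z/t)\to\sum_i\frac{\mu_i}{1+z\tau_i}\qquad\text{for every }z>0. \tag{B8}
$$

**Uniformity in frequency.** Let $\mu^\delta$ be the measure representing $Y(z/t)$ in Eq. (25). Take any weak limit of these measures on the compact interval $[0,\infty]$. By Eq. (B8) and uniqueness of the Stieltjes transform, it equals $\mu$ on $[0,\infty)$. By Eq. (B7), it has no mass at infinity.

Thus $\mu^\delta\to\mu$ weakly, and $\mu$ has compact support in $(0,\infty)$. The kernels $1/(1-i\omega\tau)$ are uniformly bounded and equicontinuous in $\ln\tau$, so their integrals converge uniformly in $\omega$. This proves Eq. (26).

## Appendix C: Bounds from the patch covariance

Let $W=0$, and let $Y_+$ be the minimum of $\mathcal E$ when $s$ and $m$ are replaced by the constants $s_+$ and $m_+$. Comparing integrands in Eq. (9) gives

$$
\nu Y_+(z)\le Y(z)\le Y_+(z),\qquad z>0. \tag{C1}
$$

Let $\hat\chi_{\mathbf q}$ be the Fourier coefficients of $\chi$, and put $\kappa^2=zs_+/m_+$. Minimizing each Fourier mode separately gives

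$$
Y_+=s_+\sum_{\mathbf q}|\hat\chi_{\mathbf q}|^2\frac{|\mathbf q|^2}{|\mathbf q|^2+\kappa^2}=s_+\int_{\mathbb R^3}\frac{e^{-|\mathbf h|}}{4\pi|\mathbf h|}\,\sigma(\mathbf h/\kappa)\,d^3h, \tag{C2}
$$

where

$$
\sigma(\mathbf h)=\sum_{\mathbf q}|\hat\chi_{\mathbf q}|^2(1-\cos\mathbf q\cdot\mathbf h)=\tfrac12\left\langle|\chi(\mathbf r+\mathbf h)-\chi(\mathbf r)|\right\rangle.
$$

The last equality uses the fact that $\chi$ takes only the values 0 and 1.

The triangle inequality gives $\sigma(n\mathbf h)\le n\sigma(\mathbf h)$. Replacing $z$ by $n^2z$ multiplies $\kappa$ by $n$, so $Y_+(z)\le nY_+(n^2z)$. With Eq. (C1), this proves Eq. (30).

The volume swept by the interface under a translation gives $\sigma(\mathbf h)\le\frac12\langle|\mathbf h\cdot\mathbf n|\rangle_\Gamma$. An analogous perimeter bound for heat flow is due to Ledoux [20]. Under the probability weight in Eq. (C2), the mean of $|\mathbf h\cdot\mathbf n|$ is 1 for every unit vector $\mathbf n$. Hence

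$$
\frac1{Z_0}\le Y_+\le\frac{as_+}{2\kappa}=\frac a2\sqrt{\frac{s_+m_+}{z}}.
$$

Combining this with $1/Y=W/a+Z_W$ and Eq. (22) proves Eq. (29) for all $W\ge0$.
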